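# Few interventional data points suffice: sharp conditions for estimating interventional Markov equivalence classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hauser and Bühlmann proved that the BIC consistently estimates the interventional Markov equivalence class of a Gaussian directed acyclic graph (DAG) when every intervention receives a fixed fraction of the sample. They conjectured that one data point per intervention suffices if the intervention values are large. We prove the conjecture for single-vertex interventions. For multi-vertex interventions it is false in general, but true outside finitely many subspaces of directions. More generally, under a mild condition on the design, the BIC is locally uniformly consistent whenever any estimator is. Faithfulness of the interventional distributions is not needed. For graphs of bounded degree and growing dimension, we prove exact recovery from one data point at each of $q$ vertices, even without observational data. The squared intervention values must exceed an explicit constant times $\log q$, and this constant cannot be improved in general.

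Keywords: Causal inference; Interventions; BIC; Graphical model; Unbalanced design; Exact recovery

## 1 Introduction

Observational Gaussian data determine a causal DAG at best up to Markov equivalence. Interventions reveal further edge directions, and the identifiable object becomes the interventional Markov equivalence class (Hauser and Bühlmann, 2012). Interventions are expensive, however. A gene knock-out is often measured only once.

Hauser and Bühlmann (2013, Theorem 1) proved that the BIC is consistent for this class under three assumptions:

- **(A1)** the observational distribution is faithful;
- **(A2)** all interventional distributions are faithful;
- **(A3)** the targets are i.i.d., so that each is used a number of times proportional to the sample size $n$.

After their theorem they conjectured, on the basis of a heuristic and simulations, that a single data point per target suffices when the intervention values are far from zero.

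We show that consistency is governed by one explicit Kullback–Leibler divergence, for arbitrarily unbalanced designs and arbitrarily large intervention values (Theorem 1). This lets us weaken (A1), drop (A2), relax (A3) and settle the conjecture (Theorem 2 and Example 1). It also shows that the BIC is consistent whenever consistency is possible (Theorem 3). We then let the dimension grow and determine how large a single intervention has to be (Theorems 4 and 5).

#### Relation to other work

The proof of Hauser and Bühlmann (2013) uses the theory of Haughton (1988) for i.i.d. data, which does not cover targets that are used once. Gu, Fu and Zhou (2019) treat discrete data with unbalanced designs, but require many more than $\sqrt n$ data points per intervention. Lungu et al. (2026) obtain posterior concentration rates for two variables when both sample sizes are proportional to $n$. Xu and Zhang (2026) study sequentially chosen interventions with bounded values. Mazaheri, Zhang and Uhler (2026) relax faithfulness in a different direction, through conditions on the effects of interventions.

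For high-dimensional observational data, score-based methods are analyzed by van de Geer and Bühlmann (2013), Nandy, Hauser and Maathuis (2018) and Zhou and Chang (2023). Wang, Segarra and Uhler (2020) treat several related DAGs jointly. To our knowledge, no earlier result proves consistency with a bounded number of data points per target.

We borrow the sparsest Markov representation assumption from Raskutti and Uhler (2018), restricted strong faithfulness from Uhler et al. (2013), and characteristic imsets from Studený, Hemmecke and Lindner (2010).

## 2 Interventional data and maximum likelihood estimation

### 2.1 The Gaussian model

Let $D$ be a DAG on $[p]=\{1,\dots,p\}$ with $|D|$ edges, parent sets $\mathrm{pa}_D(k)$ and families $\mathrm{fa}_D(k)=\mathrm{pa}_D(k)\cup\{k\}$. We encode the structural equations $X=BX+\varepsilon$, with independent $\varepsilon_k\sim\mathcal N(0,\sigma_k^2)$, by the matrix
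$$W=\mathrm{diag}(\sigma)^{-1}(\mathbb I-B).$$
The parameter space $\mathcal W(D)$ consists of the matrices with positive diagonal whose $k$th row $w_k^{\mathrm T}$ is supported on $\mathrm{fa}_D(k)$. The observational covariance is $(W^{\mathrm T}W)^{-1}$. If $\mathcal N(0,\Sigma)$ is Markov with respect to $D$, exactly one $W\in\mathcal W(D)$ has covariance $\Sigma$. In that case $w_k^{\mathrm T}X$ is the standardized residual of $X_k$ given its parents.

Write $W_{I^c}$ for the rows of $W$ outside $I$. Under the intervention $\mathrm{do}(X_I=u)$, the vector $X$ solves
$$X_I=u,\qquad W_{I^c}X=Z,\qquad Z\sim\mathcal N(0,\mathbb I).$$

The data $X^{(1)},\dots,X^{(n)}$ are independent, with targets $T^{(i)}$ and values $u^{(i)}$. Observational data have the target $\emptyset$. The family $\mathcal I$ of targets is *conservative*: every vertex lies outside some $I\in\mathcal I$. The design is non-random and may change with $n$; random designs are covered in Remark 1. For $I\in\mathcal I$ put
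$$n_I=|\{i:T^{(i)}=I\}|,\qquad M_I=\sum_{i:T^{(i)}=I}u^{(i)}u^{(i)\mathrm T}.$$
The true DAG is $D_0$ and the true parameter is $W_0$.

### 2.2 The likelihood when the DAG is given

For a positive definite matrix $A$, let $A_S$ be the principal submatrix on $S$ and let $A_{k|S}=\det A_{S\cup k}/\det A_S$. Put
$$N_k=|\{i:k\notin T^{(i)}\}|,\qquad G^{(k)}=\sum_{i:k\notin T^{(i)}}X^{(i)}X^{(i)\mathrm T},\qquad \bar G^{(k)}=\mathbb E\,G^{(k)}.$$
Up to a constant, the log-likelihood and its maximum over $\mathcal W(D)$ are
$$\ell(W)=\sum_k\Big(N_k\log w_{kk}-\tfrac12w_k^{\mathrm T}G^{(k)}w_k\Big),\qquad \hat\ell(D)=-\frac12\sum_kN_k\Big(1+\log\frac{G^{(k)}_{k|\mathrm{pa}_D(k)}}{N_k}\Big).$$
Let $\mathrm{KL}(W)=\mathbb E[\ell(W_0)-\ell(W)]$ be the Kullback–Leibler divergence for the whole data set. The same maximization with $\bar G^{(k)}$ in place of $G^{(k)}$ gives
$$\Delta_n(D):=\min_{W\in\mathcal W(D)}\mathrm{KL}(W)=\frac12\sum_kN_k\log\frac{\bar G^{(k)}_{k|\mathrm{pa}_D(k)}}{N_k\sigma_{0,k}^2}.$$
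We denote the minimizer by $W^*$.

## 3 Estimation of the equivalence class

### 3.1 The class and its estimator

We use the following characterization (Hauser and Bühlmann, 2012, Theorem 10). For a conservative family $\mathcal I$, two DAGs are $\mathcal I$-Markov equivalent if and only if they have the same skeleton and v-structures and, for each $I\in\mathcal I$, every edge with exactly one endpoint in $I$ has the same direction in both. The class of $D$ is written $[D]_{\mathcal I}$.

The estimator minimizes
$$\mathcal S(D)=-\hat\ell(D)+\lambda_n|D|\tag{1}$$
over DAGs. The BIC is the choice $\lambda_n=\frac12\log n$. We call the estimator *consistent* if, with probability tending to one, every minimizer lies in $[D_0]_{\mathcal I}$.

### 3.2 Structure learning in fixed dimension

Here $p$, $\mathcal I$ and $D_0$ are fixed. The parameter $W_0$ may depend on $n$, provided that it converges in $\mathcal W(D_0)$. Let $\Sigma_0$ be the limiting covariance. We use the following assumptions.

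- **(B1)** There are a conservative subfamily $\mathcal I_0\subseteq\mathcal I$ and $c_0>0$ such that $m_n:=\min_{I\in\mathcal I_0}n_I\to\infty$ and $\lambda_{\min}(M_I)\ge c_0n_I$ for all nonempty $I\in\mathcal I_0$.
- **(B2)** Every DAG with at most $|D_0|$ edges with respect to which $\mathcal N(0,\Sigma_0)$ is Markov is Markov equivalent to $D_0$.

If the number of observational data points tends to infinity, (B1) holds with $\mathcal I_0=\{\emptyset\}$ and places no restriction on the interventions. Assumption (B2) is the sparsest Markov representation assumption, which is implied by (A1) (Raskutti and Uhler, 2018).

**Theorem 1.** *Assume (B1) and $\lambda_n\to\infty$. Let $D$ be a DAG, let $j=|D_0|-|D|$ and let $\epsilon>0$.*

1. *Suppose that $j<0$, or that $\Delta_n(D)\to\infty$ and $\Delta_n(D)\ge(1+\epsilon)j\lambda_n$ for large $n$. Then $\mathbb P[D\text{ minimizes }\mathcal S]\to0$. If this holds for all $D\notin[D_0]_{\mathcal I}$, the estimator is consistent.*
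2. *If $j>0$ and $\Delta_n(D)\le(1-\epsilon)j\lambda_n$ along a subsequence, then along it the probability that some minimizer lies in $[D_0]_{\mathcal I}$ tends to zero.*
3. *If $D\notin[D_0]_{\mathcal I}$, the error probabilities of any estimator under $(D_0,W_0)$ and $(D,W^*)$ sum to at least $\frac12e^{-\Delta_n(D)}$.*

The proof is in Section 5.1. To make the criterion explicit, call a nonempty target $I$ *strong* if one of the following holds:

- **(a)** $\lambda_{\min}(M_I)\to\infty$;
- **(b)** $|I|=1$ and $n_I+M_I\to\infty$;
- **(c)** there is a data point with target $I$ whose value satisfies $\|u\|\to\infty$, and $u/\|u\|$ converges to a point outside $\mathcal Z_I$.

Here $\mathcal Z_I$ is a finite union of proper subspaces of $\mathbb R^I$, defined in Section 5.3. It depends only on $D_0$, $\Sigma_0$ and $I$.

**Theorem 2.** *Assume (B1), (B2) and $m_n/\log n\to\infty$. Let $\mathcal J$ consist of $\mathcal I_0$ and the strong targets.*

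1. *With probability tending to one, every minimizer of the BIC lies in $[D_0]_{\mathcal J}$. In particular, the BIC is consistent if $[D_0]_{\mathcal J}=[D_0]_{\mathcal I}$.*
2. *Suppose that all targets have at most one vertex, and that $n_I+M_I$ is bounded for the nonempty $I\in\mathcal I\setminus\mathcal J$. If $[D_0]_{\mathcal J}\ne[D_0]_{\mathcal I}$, no estimator is consistent for all models with covariance $\Sigma_0$ whose DAG is Markov equivalent to $D_0$.*

Along a subsequence, every single-vertex target is either strong or has bounded $n_I+M_I$. The two parts therefore give a necessary and sufficient condition for single-vertex designs.

**Remark 1.** For a random design that is independent of the errors, we condition on the design. The hypotheses of Theorem 2(1) then need only hold in probability, as one sees by passing to almost surely convergent subsequences.

Suppose that the values have independent Gaussian coordinates with arbitrary means and variances at least $\tau^2>0$. The $n_I\times|I|$ matrix of values can be written as $U'+\tau Z$, with $Z$ standard Gaussian and independent of $U'$. Projecting out the columns of $U'$ bounds $M_I/\tau^2$ below by a standard Wishart matrix with $n_I-|I|$ degrees of freedom. Hence $\lambda_{\min}(M_I)\ge\tau^2n_I/2$ with probability tending to one if $n_I\to\infty$.

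So Theorem 2 contains the theorem of Hauser and Bühlmann (2013), with (B2) in place of (A1) and without (A2). Outside $\mathcal I_0$, the numbers $n_I$ may grow arbitrarily slowly.

**Remark 2.** Take $n_\emptyset/\log n\to\infty$ and one data point for each other target, with value $U\sim\mathcal N(\mu,\tau^2\mathbb I)$ and $\tau$ fixed. By (b), the conjecture holds for single-vertex targets as soon as $|\mu|\to\infty$, at any rate. By (c), it holds for all targets if $\mu$ tends to infinity in a generic direction. The exceptional directions cannot be avoided.

**Example 1.** Let $p=3$, and let $\Sigma_0$ have unit variances and all correlations equal to $1/2$. Let $D_0$ and $D$ be the complete DAGs with the orders $(1,3,2)$ and $(2,3,1)$. Take any number of observational data points, and one data point with target $\{1,2\}$ and independent values $U_1,U_2\sim\mathcal N(\mu,\tau^2)$. Both models satisfy (A1) and (A2). They are not $\mathcal I$-equivalent, because the edge between $1$ and $3$ is reversed.

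Given $U$, the interventional value of $X_3$ is $\mathcal N(U_1/2,3/4)$ under $D_0$ and $\mathcal N(U_2/2,3/4)$ under $D$. The divergence between the two laws of the data is $\mathbb E(U_1-U_2)^2/6=\tau^2/3$, whatever $\mu$ is. By inequality (7) below, no estimator is consistent under both models. Exchanging the vertices $1$ and $2$ exchanges the models, so the BIC fails under $D_0$ with probability at least $\frac14e^{-\tau^2/3}$ for all $n$ and $\mu$.

Finally, call an estimator *consistent at $\Sigma_0$* if it is consistent for every true DAG that is Markov equivalent to $D_0$ and every parameter sequence whose covariance tends to $\Sigma_0$. This is local uniform consistency.

**Theorem 3.** *Assume (B1), (B2) and $m_n/\log n\to\infty$. If any estimator is consistent at $\Sigma_0$, then so is the BIC.*

The competing estimator may depend on $\Sigma_0$ and on the design. Theorems 2 and 3 are proved in Section 5.3.

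### 3.3 Structure learning in growing dimension

Now the model depends on $n$, with covariance $\Sigma$, and $p\to\infty$. The constants $d$, $K$ and $\rho>0$ are fixed. We minimize (1) over DAGs of maximum degree at most $d$, and assume the following.

- **(C1)** $D_0$ has maximum degree at most $d$, and the eigenvalues of $\Sigma$ lie in $[1/K,K]$.
- **(C2)** For $|S|\le d$ and $j,k\notin S$, we have $|\mathrm{corr}(X_j,X_k\mid X_S)|\ge\rho$ in two cases. The first is that $j$ and $k$ are adjacent in $D_0$. The second is that $D_0$ has an unshielded triple $j-l-k$ in which $l$ is a collider in $S$ or a non-collider outside $S$.
- **(C3)** For each vertex $a$ in a set $\mathcal A$ of size $q$, there is one data point with target $\{a\}$ and value $U_a\sim\mathcal N(\mu_a,\tau_a^2)$, where $0\le\tau_a^2\le K$. The other $n-q\ge0$ data points are observational. Moreover, $\log p=o(n)$ and $\max_a\mu_a^2=o(n)$.

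Assumption (C2) is restricted strong faithfulness. It concerns only the observational distribution.

Fix $a\in\mathcal A$, with parents $P$ and neighbors $\mathrm{ne}(a)$ in $D_0$. For $S\subseteq\mathrm{ne}(a)$, let $\sigma_S^2=\Sigma_{a|S}$ and let $v_S^{\mathrm T}X$ be the standardized residual of $X_a$ given $X_S$. Put $c_S=v_S^{\mathrm T}\Sigma v_P$ and
$$Q_{a,S}=\Sigma_{aa}+\frac{2\sigma_P\sigma_S}{1-c_S},\qquad Q_a=\max_{S\subseteq\mathrm{ne}(a),\,S\ne P}Q_{a,S}.$$
For an isolated vertex, set $Q_a=\Sigma_{aa}$. By Lemma 10 below, $Q_a$ is bounded in terms of $K$ and $\rho$.

**Theorem 4.** *Assume (C1)–(C3). There is a constant $C_0=C_0(d,K,\rho)$ such that the estimator is consistent if $C_0\log p\le\lambda_n\le n/C_0$ and, for some $\epsilon>0$,*
$$\sum_{a\in\mathcal A}\exp\Big(-\frac{(1-\epsilon)\mu_a^2}{2(Q_a+\tau_a^2)}\Big)\to0.\tag{2}$$
*In particular, it suffices that $q\to\infty$ and $\mu_a^2\ge(2+\epsilon)(Q_a+\tau_a^2)\log q$ for all $a$.*

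The case $n=q=p$ is included. One data point per vertex then recovers the whole DAG, without any observational data.

**Theorem 5.** *Fix a faithful Gaussian DAG model, a vertex $a$ with parents $P$, and a Markov equivalent DAG in which $a$ has parents $S\ne P$. Consider the $2^q$ models made of $q$ independent copies, each carrying one of the two DAGs. Observe any amount of observational data and one data point for each copy of $a$, with value $\mathcal N(\mu,\tau^2)$ and $\tau$ fixed. If $q\to\infty$ and*
$$\mu^2\le(2-\epsilon)(Q_{a,S}+\tau^2)\log q,$$
*then the success probability of every estimator, averaged over the $2^q$ models, tends to zero.*

**Example 2.** Take $q$ disjoint edges with unit variances and correlation $r\neq 0$, and intervene at one endpoint of each. The two theorems give the exact threshold
$$\mu^2=2\Big(\frac{1+\sqrt{1-r^2}}{1-\sqrt{1-r^2}}+\tau^2\Big)\log q.$$

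## 4 Conclusions

In fixed dimension, the BIC needs neither balanced designs nor faithful interventional distributions. Once a conservative family of targets has been sampled sufficiently, it succeeds whenever any method does. In growing dimension, the penalized likelihood attains the sharp threshold for single interventions.

The high-dimensional result has limits that the fixed-dimensional ones do not. It assumes bounded degree, single-vertex targets and $\mu_a^2=o(n)$. Its constant is optimal for the models of Theorem 5 in which $S$ attains $Q_a$, and we do not claim optimality for every individual model. All results concern the global minimizer of (1), not greedy search.

## 5 Derivations and proofs

The letters $c$ and $C$ denote positive constants that do not depend on $n$. Let $\varphi(h)=h-1-\log h$. We use the elementary bounds
$$(h-1)^2\le2\max(1,h)\varphi(h),\qquad h\le2+2\varphi(h),\qquad \varphi(h)\le(h-1)^2\ \text{ for }h\ge\tfrac12.\tag{3}$$
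For jointly Gaussian $Y,Y'$, Isserlis' formula gives
$$\mathrm{Var}(YY')\le2\,\mathrm{Var}(Y)\,\mathbb EY'^2+2\,\mathrm{Var}(Y')\,\mathbb EY^2.\tag{4}$$

### 5.1 Proof of Theorem 1

For each target $I$, the map $x\mapsto(W_{0,I^c}x,x_I)$ is a linear bijection. For $W\in\mathcal W(D)$ there are therefore unique matrices $L_I$ and $\Lambda_I$, continuous in $(W,W_0)$, with
$$W_{I^c}x=L_IW_{0,I^c}x+\Lambda_Ix_I\qquad\text{for all }x.$$
Comparing the columns in $I^c$ gives $\det L_I=\prod_{k\notin I}w_{kk}/w_{0,kk}$. A data point with target $I$ and value $u$ contributes
$$\log\det L_I-\tfrac12\|L_IZ+\Lambda_Iu\|^2+\tfrac12\|Z\|^2$$
to $\ell(W)-\ell(W_0)$. Let $h_{I,l}$ be the eigenvalues of $L_I^{\mathrm T}L_I$. The contribution of data point $i$ has mean $-\mathrm{KL}_i$, where $\mathrm{KL}_i=\frac12\sum_l\varphi(h_{I,l})+\frac12\|\Lambda_Iu\|^2$. Hence
$$2\,\mathrm{KL}(W)=\sum_{I\in\mathcal I}\Big(n_I\sum_l\varphi(h_{I,l})+\mathrm{tr}(\Lambda_IM_I\Lambda_I^{\mathrm T})\Big).\tag{5}$$
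By (3), the variance of the contribution is
$$\tfrac12\|L_I^{\mathrm T}L_I-\mathbb I\|_F^2+\|L_I^{\mathrm T}\Lambda_Iu\|^2\le2\max(1,\|L_I\|^2)\,\mathrm{KL}_i,$$
and $\mathbb E(w_k^{\mathrm T}X^{(i)})^2\le2+4\,\mathrm{KL}_i$ for $k\notin I$.

For $I\in\mathcal I_0$, assumption (B1) and the bijection above give $\sum_{i:T^{(i)}=I}\mathbb EX^{(i)}X^{(i)\mathrm T}\succeq cn_I\mathbb I$. Given $k$, choose $I\in\mathcal I_0$ with $k\notin I$. Then $cn_I\|w_k^*\|^2\le2n_I+4\Delta_n(D)$, and so
$$\bar G^{(k)}\succeq cm_n\mathbb I,\qquad\|w_k^*\|^2\le C\omega,\qquad\text{where }\omega:=1+\Delta_n(D)/m_n.\tag{6}$$
Also, $\mathrm{Cov}(X^{(i)})\preceq C\mathbb I$ for all $i$.

**Proposition 6.** *Under (B1), every DAG $D$ satisfies, with $\Delta=\Delta_n(D)$,*
$$\hat\ell(D)-\ell(W_0)=-\Delta+O_P\big(1+\sqrt\Delta+\Delta/\sqrt{m_n}\big).$$

*Proof.* The variable $\ell(W^*)-\ell(W_0)$ has mean $-\Delta$. By (6), its variance is at most $C\omega\Delta$. It remains to show that $\hat\ell(D)-\ell(W^*)=O_P(\omega)$.

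Fix $k$. Write $S=\mathrm{pa}_D(k)$, $N=N_k$, $G=G^{(k)}$ and $\bar G=\bar G^{(k)}$. All sums run over the $i$ with $k\notin T^{(i)}$. Put
$$r_i=w_k^{*\mathrm T}X^{(i)},\qquad R=\sum r_i^2,\qquad s=\sum r_iX_S^{(i)},\qquad Y=s^{\mathrm T}G_S^{-1}s.$$
The optimality of $W^*$ means that $\mathbb ER=N$ and $\mathbb Es=0$. Since $R-Y=(w^*_{kk})^2G_{k|S}$, vertex $k$ contributes
$$\frac N2\,\varphi\Big(\frac{R-Y}N\Big)+\frac Y2$$
to $\hat\ell(D)-\ell(W^*)$.

By (4) and (6),
$$\mathbb E\|\bar G^{-1/2}G\bar G^{-1/2}-\mathbb I\|_F^2\le4\sum\mathrm{tr}\big(\bar G^{-1}\mathrm{Cov}X^{(i)}\big)\,\mathbb E\|\bar G^{-1/2}X^{(i)}\|^2\le C/m_n.$$
Thus $\frac12\bar G\preceq G\preceq2\bar G$ with probability tending to one. On this event, $N/2\le R-Y\le R\le2N$ and $Y\le2\|\bar G_S^{-1/2}s\|^2$. By (3), the contribution of $k$ is then at most $(R-N)^2/N+3Y$.

Since $\mathrm{Var}(r_i)\le C\omega$, inequality (4) gives $\mathbb E(R-N)^2\le C\omega N$. Next let $\eta_i=\mathrm{tr}(\bar G_S^{-1}\mathrm{Cov}X_S^{(i)})$, so that $\sum\eta_i\le p$ and $\eta_i\le C/m_n$. Again by (4),
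$$\mathbb E\|\bar G_S^{-1/2}s\|^2\le C\omega\sum\mathbb E\|\bar G_S^{-1/2}X_S^{(i)}\|^2+2\sum\eta_i(2+4\,\mathrm{KL}_i)\le C\omega.$$
Markov's inequality completes the proof. ∎

*Proof of Theorem 1.* The error term in Proposition 6 is $o_P(\Delta+a_n)$ for any sequence $a_n\to\infty$. As $\Delta_n(D_0)=0$,
$$\mathcal S(D)-\mathcal S(D_0)=\Delta_n(D)-j\lambda_n+o_P(\Delta_n(D)+a_n).$$
For part 1, take $a_n=\lambda_n$ if $j<0$, and $a_n=\Delta_n(D)$ otherwise.

For part 2, take $a_n=\lambda_n$. With probability tending to one, $\mathcal S(D)\le\mathcal S(D_0)-\epsilon\lambda_n/2$. Every $D'\in[D_0]_{\mathcal I}$ has $|D_0|$ edges, so the same expansion gives $\mathcal S(D')\ge\mathcal S(D_0)-o_P(\lambda_n)$.

Part 3 is the Bretagnolle–Huber inequality (Tsybakov, 2009, Lemma 2.6): for probability measures $\mathbb P,\mathbb Q$ and any event $E$,
$$\mathbb P(E^c)+\mathbb Q(E)\ge\tfrac12e^{-\mathrm{KL}(\mathbb P\|\mathbb Q)}.\tag{7}$$
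∎

### 5.2 Identifiability without interventional faithfulness

In the next two lemmas, $W_0$ denotes the limiting parameter.

**Lemma 7.** *Let $W\in\mathcal W(D)$. If $L_I$ is orthogonal and $\Lambda_I=0$ for all $I$ in a conservative family, then $W^{\mathrm T}W=W_0^{\mathrm T}W_0$.*

*Proof.* Let $O=WW_0^{-1}$. For each $I$ in the family, the rows of $O$ indexed by $I^c$ are orthonormal and supported on $I^c$. In particular, all rows have unit length.

Let $k\ne l$, and choose complements $A\ni k$ and $A'\ni l$ of targets in the family. If $k\in A'$, the rows $k$ and $l$ are orthogonal. Suppose that $k\notin A'$. The rows indexed by $A\cap A'$ are orthonormal and supported on $A\cap A'$, so they span $\mathbb R^{A\cap A'}$. Row $k$ is orthogonal to them and is therefore supported on $A\setminus A'$. Row $l$ is supported on $A'$, so the two rows are again orthogonal. Hence $O$ is orthogonal. ∎

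Assumption (B2) has the following consequence, because a zero coefficient would give a sparser Markov representation:

> $(\ast)$ In every DAG of the Markov equivalence class, all edge coefficients determined by the covariance are nonzero.

**Lemma 8.** *Assume $(\ast)$. Let $D$ be Markov equivalent to $D_0$, and let $W\in\mathcal W(D)$ have covariance $\Sigma_0$. If $\Lambda_I=0$, then every edge with exactly one endpoint in $I$ has the same direction in $D$ and $D_0$.*

*Proof.* For a DAG $D'$ in the class and $A\subseteq[p]$, let $V_{D'}(A)$ be the span of the rows indexed by $A$ of the parameter with DAG $D'$ and covariance $\Sigma_0$. The hypothesis gives $V_D(I^c)=V_{D_0}(I^c)$. We derive the conclusion from this equality by induction on $p$. The case $p=1$ is trivial.

The rows are orthonormal for the inner product defined by $\Sigma_0$. The equality is therefore equivalent to $V_D(I)=V_{D_0}(I)$, and we may exchange $I$ and $I^c$. So we may assume that $I$ contains a sink $s$ of $D_0$.

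All vectors in $V_{D_0}(I^c)$ vanish at the coordinate $s$. By $(\ast)$, no child of $s$ in $D$ lies in $I^c$. This proves the claim for the edges at $s$.

Let $D'$ arise from $D$ by directing all edges at $s$ towards $s$. It is acyclic and has the skeleton and v-structures of $D_0$. The vertices in $I^c$ keep their parents, so $V_{D'}(I^c)=V_{D_0}(I^c)$.

Now delete the common sink $s$ from $D'$ and $D_0$. The resulting DAGs are Markov equivalent, the marginal distribution is Markov with respect to them, and the rows $k\ne s$ are unchanged. Property $(\ast)$ is inherited, since any DAG in the smaller class extends to one in the original class by adding $s$ as a sink. The induction hypothesis covers the remaining edges. ∎

### 5.3 Proof of Theorems 2 and 3

**Lemma 9.** *Assume (B1). If $\Delta_n(D)=o(m_n)$ along a subsequence, then along a further subsequence $W^*$ converges to some $W\in\mathcal W(D)$ with covariance $\Sigma_0$.*

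*Proof.* By (6), $W^*$ is bounded, so we may assume that it converges to a matrix $W$. For $I\in\mathcal I_0$, equation (5) and (B1) give $h_{I,l}\to1$ and $\Lambda_I\to0$. In particular $\det L_I\to1$, so $w_{kk}>0$ for $k\notin I$. As $\mathcal I_0$ is conservative, $W\in\mathcal W(D)$. Now apply Lemma 7. ∎

Let $D$ be a DAG with $|D|\le|D_0|$ that is not Markov equivalent to $D_0$. By Lemma 9 and (B2), $\liminf\Delta_n(D)/m_n>0$, so $\Delta_n(D)/\log n\to\infty$. Theorem 1(1) excludes such a $D$, and it also excludes all $D$ with $|D|>|D_0|$. In both theorems, it remains to consider Markov equivalent DAGs $D$. For these, $\Delta_n(D)\to\infty$ suffices to exclude $D$.

For such a $D$, let $W^D\in\mathcal W(D)$ be the parameter with covariance $\Sigma_0$. Let $L_I^D$ and $\Lambda_I^D$ be its matrices relative to the limiting true parameter. We define $\mathcal Z_I$ as the union of the kernels of those $\Lambda_I^D$ that are nonzero.

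*Proof of Theorem 2.* For part 1, let $D\notin[D_0]_{\mathcal J}$ be Markov equivalent to $D_0$. Some $I\in\mathcal J$ contains exactly one endpoint of a reversed edge. This target is strong, since the nonempty members of $\mathcal I_0$ satisfy (a). By Lemma 8, $\Lambda_I^D\ne0$.

Suppose that $\Delta_n(D)$ is bounded along a subsequence. By Lemma 9 we may assume that $W^*\to W^D$. By (5), $\mathrm{tr}(\Lambda_IM_I\Lambda_I^{\mathrm T})$ is bounded, while $\Lambda_I\to\Lambda_I^D$. This contradicts both (a) and (c).

In case (b), with $I=\{a\}$, it shows that $M_I$ is bounded, so $n_I\to\infty$. By (5), $L_I^D$ is orthogonal. Hence $\sum_{k\ne a}w_kw_k^{\mathrm T}$ has the same $I^c\times I^c$ block for $W^D$ as for the limiting $W_0$. The sums over all $k$ both equal $\Sigma_0^{-1}$, so $w_aw_a^{\mathrm T}$ also has the same block for both. By $(\ast)$, $\mathrm{pa}_D(a)=\mathrm{pa}_{D_0}(a)$, a contradiction. Thus $\Delta_n(D)\to\infty$.

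For part 2, let $W_0$ have covariance $\Sigma_0$ and take $D\in[D_0]_{\mathcal J}\setminus[D_0]_{\mathcal I}$. Under $\mathrm{do}(X_a=u)$, the density of the other variables is proportional to
$$\exp\big(-\tfrac12x^{\mathrm T}\Sigma_0^{-1}x+\tfrac12(w_a^{\mathrm T}x)^2\big).$$
If $\{a\}\in\mathcal J$, then $a$ has the same parents in both DAGs, so this density is the same for $W^D$ and $W_0$. The observational distributions agree as well. Each remaining target contributes at most $C(n_I+M_I)$ to (5). So $\mathrm{KL}(W^D)$ is bounded, and (7) applies. ∎

*Proof of Theorem 3.* Suppose that the BIC is inconsistent for one of the admissible DAGs and parameter sequences. Since (B2) holds for every DAG in the class, we may call them $D_0$ and $W_0$. Then some Markov equivalent $D\notin[D_0]_{\mathcal I}$ has $\Delta_n(D)$ bounded along a subsequence. By Lemma 9, the covariance of $W^*$ tends to $\Sigma_0$ along a further subsequence. Use $W^*$ along this subsequence and $W^D$ elsewhere. This is an admissible sequence, and by Theorem 1(3) no estimator is consistent for both sequences. ∎

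### 5.4 Proof of Theorem 4

Constants now depend only on $d$, $K$ and $\rho$, and $o(\cdot)$ terms are uniform over vertices and sets. Condition (2) and $Q_a\ge1/K$ imply that $\min_a|\mu_a|\to\infty$.

Let $\Theta=(\mathbb I-B_0)^{-1}$, with columns $t_a$. Then $\|\Theta\|\le K$. The vector $t_a$ equals $1$ at $a$ and vanishes on the parents of $a$. The data point $x^a$ with target $\{a\}$ is distributed as
$$X+t_a(U_a-X_a),\qquad X\sim\mathcal N(0,\Sigma)\text{ independent of }U_a.\tag{8}$$
We write $x^a=\mu_at_a+\xi^a$.

**Lemma 10.** *Let $S\subseteq\mathrm{ne}(a)$ with $S\ne P$. Put $Y_\pm=(v_P\pm v_S)^{\mathrm T}x^a$ and $b_\pm=(1\pm c_S)/\sigma_P$. Then $1\pm c_S\ge\rho^2/(2K^2)$ and*
$$Y_\pm\sim\mathcal N\big(b_\pm\mu_a,\ b_\pm^2(Q_\pm+\tau_a^2)\big),\qquad Q_\pm=\Sigma_{aa}\mp\frac{2\sigma_P\sigma_S}{1\pm c_S}.$$
*In particular, $Q_+<Q_-=Q_{a,S}$.*

*Proof.* Let $y=v_P\pm v_S$. At a vertex of $S\triangle P$, one of $v_S,v_P$ vanishes. By (C2), the other has modulus at least $\rho/\sqrt K$ there. Hence $2(1\pm c_S)=y^{\mathrm T}\Sigma y\ge\rho^2/K^2$.

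Since $t_a=\Sigma v_P/\sigma_P$, we have $y^{\mathrm T}t_a=b_\pm$. By (8), $Y_\pm$ is distributed as $y^{\mathrm T}X-b_\pm X_a+b_\pm U_a$. The formula follows from $\mathrm{Var}(y^{\mathrm T}X)=2b_\pm\sigma_P$ and $\mathrm{Cov}(y^{\mathrm T}X,X_a)=\sigma_P\pm\sigma_S$. ∎

**Concentration.** Let $G=\sum_{i=1}^nX^{(i)}X^{(i)\mathrm T}$, so that $G^{(a)}=G-x^ax^{a\mathrm T}$. With $\mu_k=0$ for $k\notin\mathcal A$, put
$$\Gamma=\Theta\,\mathrm{diag}(\sigma_{0,k}^2+\mu_k^2/n)\,\Theta^{\mathrm T},\qquad\Gamma^{(a)}=\Gamma-\mu_a^2t_at_a^{\mathrm T}/n.$$
These are covariances of structural equation models with the true edge weights $B_0$. They tend to $\Sigma$ in operator norm. By (8),
$$\mathbb EG-n\Gamma=\sum_{a\in\mathcal A}\big((\Sigma_{aa}+\tau_a^2)t_at_a^{\mathrm T}-t_a\Sigma_{a\cdot}-\Sigma_{\cdot a}t_a^{\mathrm T}\big).$$
This matrix has operator norm at most $C$, because $\Theta$ and $\Sigma$ do. The same bound holds for $\mathbb EG^{(a)}-n\Gamma^{(a)}$.

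Each entry of $G-\mathbb EG$ or $G^{(a)}-\mathbb EG^{(a)}$ has two parts. The first is a sum of at most $n$ independent centered variables with bounded sub-exponential norms. The second is centered Gaussian with variance at most $C\|\Theta\|^2\max_a\mu_a^2=o(n)$. Put $\delta=C\sqrt{\log p/n}$, and let $\|\cdot\|_\infty$ be the entrywise norm. By Bernstein's inequality and a union bound, with probability tending to one,
$$\|G/n-\Gamma\|_\infty\le\delta,\qquad\|G^{(a)}/n-\Gamma^{(a)}\|_\infty\le\delta,\qquad\|\xi^a\|_\infty\le C\sqrt{\log p}\qquad(a\in\mathcal A).\tag{9}$$

**Decomposition of the score.** Let $\Psi_D(A)=\sum_k\log A_{k|\mathrm{pa}_D(k)}$ and
$$g_a(S)=n\log G_{a|S}-(n-1)\log G^{(a)}_{a|S}.$$
Writing $S_a=\mathrm{pa}_D(a)$ and $P_a=\mathrm{pa}_{D_0}(a)$, we have exactly
$$2\mathcal S(D)-2\mathcal S(D_0)=n\big(\Psi_D(G)-\Psi_{D_0}(G)\big)+\sum_{a\in\mathcal A}\big(g_a(P_a)-g_a(S_a)\big)+2\lambda_n(|D|-|D_0|).\tag{10}$$
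The first term treats all data as observational, and the second corrects for this.

Let $F$ be the number of adjacencies of $D$ that are absent from $D_0$. Let $V$ be the number of *violations*. A violation is an adjacency of $D_0$ that is absent from $D$, or a triple that is unshielded in both DAGs and a v-structure in exactly one. Then $|D|-|D_0|\ge F-V$.

**Lemma 11.** *On the event (9), for large $n$, every DAG $D$ of maximum degree at most $d$ satisfies*
$$\Psi_D(G)-\Psi_{D_0}(G)\ge cV-C(F+V)\delta^2.$$

*Proof. Step 1: the difference has few terms.* There are integers $\nu(S)$, supported on sets of size at most $d+1$, such that every set function $f$ satisfies
$$\sum_k\big[f(\mathrm{fa}_D(k))-f(\mathrm{pa}_D(k))\big]-\sum_k\big[f(\mathrm{fa}_{D_0}(k))-f(\mathrm{pa}_{D_0}(k))\big]=\sum_S\nu(S)f(S).$$
We claim that $\sum_S|\nu(S)|\le C(F+V)$.

Let $\mathcal C(D)$ be the collection of sets $R$ such that $k\in R\subseteq\mathrm{fa}_D(k)$ for some $k$. This is the support of the characteristic imset. By acyclicity, $k$ is determined by $R$. By Möbius inversion, the first sum above equals
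$$\sum_{R\in\mathcal C(D)}\sum_{S\subseteq R}(-1)^{|R\setminus S|}f(S).$$
Hence $\sum_S|\nu(S)|\le2^{d+1}|\mathcal C(D)\triangle\mathcal C(D_0)|$.

Suppose that the two DAGs induce the same skeleton and v-structures on $R$, and that $k\in R\subseteq\mathrm{fa}_D(k)$. Let $s$ be a sink of $D_0$ restricted to $R$. Then $s$ is adjacent to all other vertices of $R$. This is clear if $s=k$. Otherwise, a non-neighbor $j$ of $s$ would give a v-structure $s\to k\leftarrow j$ in $D$, hence in $D_0$, although $s$ is a sink. Thus $R\in\mathcal C(D_0)$. The same argument applies with the two DAGs exchanged.

So every set in $\mathcal C(D)\triangle\mathcal C(D_0)$ contains a false adjacency or a violation. Each vertex lies in at most $C$ sets of $\mathcal C(D)\cup\mathcal C(D_0)$, which proves the claim.

*Step 2: the population gap.* Order the vertices topologically for $D$, and let $\mathrm{pr}(k)$ be the set of predecessors of $k$. Since $\Gamma$ is Markov with respect to $D_0$, we have $\Psi_{D_0}(\Gamma)=\log\det\Gamma$. Therefore
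$$\kappa:=\Psi_D(\Gamma)-\Psi_{D_0}(\Gamma)=\sum_k\log\frac{\Gamma_{k|\mathrm{pa}_D(k)}}{\Gamma_{k|\mathrm{pr}(k)}},$$
and all summands are nonnegative.

A violation has endpoints $j\in\mathrm{pr}(k)$ and $k$ that are not adjacent in $D$. If it is a triple $j-l-k$, then $l\in\mathrm{pa}_D(k)$ exactly when $l$ is a non-collider in $D$, that is, a collider in $D_0$. So for both kinds of violation, (C2) applies to $j$, $k$ and $\mathrm{pa}_D(k)$. The corresponding partial correlation under $\Gamma$ has modulus at least $\rho/2$ for large $n$. The $k$th summand is then at least $\rho^2/4$. Each $k$ arises from at most $d+d^2$ violations, so $\kappa\ge cV$.

*Step 3: the fluctuation.* Let $E=G/n-\Gamma$. Expanding each $\log\det(G/n)_S$ around $\Gamma_S$ and using Step 1 gives
$$\Psi_D(G)-\Psi_{D_0}(G)\ge\kappa+\mathrm{tr}(\Omega E)-C(F+V)\delta^2,\qquad\Omega=\sum_S\nu(S)[\Gamma_S^{-1}],$$
where $[\cdot]$ denotes padding with zeros. The matrix $\Omega$ has at most $C(F+V)$ nonzero entries.

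Let $W\in\mathcal W(D)$ have as its rows the standardized residual vectors under $\Gamma$. Then $[\Gamma^{-1}_{\mathrm{fa}_D(k)}]-[\Gamma^{-1}_{\mathrm{pa}_D(k)}]=w_kw_k^{\mathrm T}$, and so $\Omega=W^{\mathrm T}W-\Gamma^{-1}$. The entries of $W$ are bounded, and at most $d+1$ are nonzero in each row and column. Hence $H=\Gamma^{1/2}W^{\mathrm T}W\Gamma^{1/2}$ satisfies $\|H\|\le C$.

Moreover, $\mathrm{tr}\,H=p$ and $\log\det H=-\kappa$. Summing $\varphi$ over the eigenvalues of $H$ and using (3), we get $\kappa\ge c\|H-\mathbb I\|_F^2\ge c\|\Omega\|_F^2$. By the Cauchy–Schwarz inequality,
$$|\mathrm{tr}(\Omega E)|\le C\delta\sqrt{(F+V)\kappa}\le\kappa/2+C(F+V)\delta^2.$$
Together with Step 2, this proves the lemma. ∎

**Lemma 12.** *With probability tending to one, the following hold for all $a\in\mathcal A$, with $P=P_a$.*

1. *$g_a(S)-g_a(P)\le C\log p$ for all $S\subseteq[p]\setminus\{a\}$ with $|S|\le d$.*
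2. *$g_a(S)<g_a(P)$ for all $S\subseteq\mathrm{ne}(a)$ with $S\ne P$.*

*Proof.* We work on the event (9). Write $x=x^a$ and $h_S=x_S^{\mathrm T}(G_S^{(a)})^{-1}x_S$, which is nonnegative and increasing in $S$. By the matrix determinant lemma,
$$g_a(S)=\log G^{(a)}_{a|S}+n\log(1+h_{S\cup a})-n\log(1+h_S).\tag{11}$$
The first term equals $\log n+O(1)$.

For part 1, equation (11) gives
$$g_a(S)-g_a(P)\le C+nh_P+n\,(h_{S\cup P\cup a}-h_{P\cup a}).$$
Since $t_a$ vanishes on $P$, we have $nh_P\le C\|\xi^a_P\|^2\le C\log p$. By block inversion, the last term is at most $C\sum_{j\in S\setminus P}y_j^2$. Here $y_j=x_j-\hat\gamma_j^{\mathrm T}x_{P\cup a}$, and $\hat\gamma_j$ is the vector of regression coefficients of $j$ on $P\cup a$ computed from $G^{(a)}$.

Under $\Gamma^{(a)}$, the error of $a$ is uncorrelated with $X_P$. The coefficient of $X_a$ in this regression is therefore the total effect $(t_a)_j$. By (9), $\hat\gamma_j$ is bounded and $\hat\gamma_{ja}=(t_a)_j+O(\delta)$. Hence
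$$|y_j|\le C\delta|\mu_a|+C\|\xi^a\|_\infty\le C\sqrt{\log p}.$$

For part 2, choose $C_1$ so large that $\|\xi^a_{\mathrm{ne}(a)\cup a}\|\le C_1|\mu_a|$ fails with probability at most $Ce^{-K\mu_a^2/2}$. When this bound holds, every $R\subseteq\mathrm{ne}(a)\cup\{a\}$ has $h_R=O(\mu_a^2/n)=o(1)$, and so
$$n\log(1+h_R)=x_R^{\mathrm T}\Sigma_R^{-1}x_R+o(\mu_a^2).$$
By (11),
$$g_a(P)-g_a(S)=(v_P^{\mathrm T}x)^2-(v_S^{\mathrm T}x)^2+o(\mu_a^2)=Y_+Y_-+o(\mu_a^2).$$
We may assume that $\epsilon<1$. For large $n$, the right side is positive if $Y_\pm/(b_\pm\mu_a)\ge\epsilon/2$ for both signs, because $b_\pm\ge c$. By Lemma 10, this fails with probability at most
$$2\exp\Big(-\frac{(1-\epsilon/2)^2\mu_a^2}{2(Q_a+\tau_a^2)}\Big).$$
Now sum over the at most $2^d$ sets $S$ and over $a$. Since $(1-\epsilon/2)^2\ge1-\epsilon$ and $Q_a\ge1/K$, the total failure probability tends to zero by (2). ∎

*Proof of Theorem 4.* At most $F$ vertices $a$ have $S_a\not\subseteq\mathrm{ne}(a)$. Insert Lemma 11 and Lemma 12(1) into (10). With probability tending to one, simultaneously for all $D$,
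$$2\mathcal S(D)-2\mathcal S(D_0)\ge(cn-2\lambda_n-C\log p)V+(2\lambda_n-C\log p)F+\sum_{a:\,S_a\subseteq\mathrm{ne}(a)}\big(g_a(P_a)-g_a(S_a)\big).$$
For large $C_0$ and large $n$, the coefficients of $V$ and $F$ are positive. By Lemma 12(2), the right side is then positive unless $F=V=0$ and $S_a=P_a$ for all $a\in\mathcal A$. These conditions say that $D\in[D_0]_{\mathcal I}$. ∎

### 5.5 Proof of Theorem 5

The $2^q$ DAGs are pairwise non-equivalent and have the same observational distribution. The choice of DAG in a given copy affects only that copy's coordinates in its own interventional data point. Under the uniform prior, the best possible success probability is therefore $(1-e_\mu)^q$. Here $e_\mu$ is the Bayes error for deciding between the parent sets $P$ and $S$ from one data point $x^a$.

Let $f$ be the observational density of one copy. Given $U_a$, the two densities are $f(x)/f(x_a\mid x_P)$ and $f(x)/f(x_a\mid x_S)$. Their log-ratio is
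$$\tfrac12Y_+Y_-+\log(\sigma_P/\sigma_S).$$
Fix $t>0$ with $t^2/2>|\log(\sigma_P/\sigma_S)|$. By symmetry, we may take $\mu\ge0$. Under the model with parents $P$,
$$2e_\mu\ge\mathbb P[Y_-\le-t,\ Y_+\ge t]\ge\mathbb P[Y_-\le-t]-\mathbb P[Y_+<t].$$
Lemma 10 applies to the fixed faithful model. Since $Q_+<Q_-$, the last probability is negligible compared with the one before it as $\mu\to\infty$. Gaussian tail asymptotics give
$$e_\mu\ge\exp\Big(-\frac{(1+o(1))\mu^2}{2(Q_{a,S}+\tau^2)}\Big).$$
On bounded sets of $\mu$, the error $e_\mu$ is bounded away from zero by (7). In both cases $e_\mu\ge q^{-1+\epsilon/3}$ for large $q$, taking $\epsilon<1$ without loss of generality. Hence $(1-e_\mu)^q\to0$. ∎
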